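\documentclass[oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\huge A Short Proof of the Recurrence Criterion for Spin-Glass Ground States on Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract.} Bäumler proved that, for coupling distributions of linear growth, a spin glass on a locally finite tree has a single pair of ground states exactly when the maximal flow to infinity vanishes, and exactly when the tree is recurrent. We give a short proof. It consists of one deterministic lemma and two estimates of expectations, and it also yields infinitely many ground states almost surely on every transient tree.

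\tableofcontents

\section{Introduction and Definitions}

Let $T=(V,E)$ be an infinite, locally finite tree. The Edwards-Anderson model \cite{EA} attaches to its edges i.i.d. {\sl couplings} $(J_e)_{e\in E}$, whose law $\nu$ we take to have no atom at $0$. For $B\subset V$ let $\partial B$ be the set of edges between $B$ and its complement. A configuration $\sigma\in\{-1,+1\}^V$ is a {\sl ground state} if
\begin{equation}\label{gs}
\sum_{(x,y)\in\partial B}J_{xy}\sigma_x\sigma_y\ \geq\ 0\qquad\text{for all finite } B\subset V,
\end{equation}
and $\G(J)$ is the set of ground states. An edge $(x,y)$ is {\sl unsatisfied} if $J_{xy}\sigma_x\sigma_y<0$. Since $T$ has no cycles, any set of edges is the set of unsatisfied edges of exactly one pair $\pm\sigma$. The empty set gives the two {\sl natural} ground states.

The law $\nu$ has {\sl linear growth} if $\nu((-\epsilon,\epsilon))=\Theta(\epsilon)$ as $\epsilon\to0$. Equivalently, there is a constant $K\geq1$ with
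\begin{equation}\label{lin}
\frac{s\wedge1}{K}\ \leq\ \Prob(|J_e|\leq s)\ \leq\ Ks\qquad\text{for all } s\geq0 .
\end{equation}

Tessler \cite{Te} found non-natural ground states on regular trees. Bäumler \cite{B} showed that, under linear growth, they exist precisely on transient trees. His proof, the only one we know of, rests on the comparison between maximal flow and conductance that Lyons, Pemantle and Peres \cite{LPP} obtained for exponential capacities. That comparison uses a decomposition of flows into paths in one direction and an induction over finite trees in the other. It is carried over to $\nu$ by a quantile coupling. A separate argument, using the 0-1-law, the Borel-Cantelli lemma and a splitting and re-rooting of the tree, then turns a positive flow into a ground state.

The proof below needs none of these steps. On a recurrent tree we read off a cheap cutset from a function of small energy. On a transient tree we count the edges of one level that are weaker than every cutset behind them, and observe that the weakest edge on the path through two of them can be left unsatisfied.

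\medskip
We keep most of the notation of \cite{B}. Fix a root $0$ and write each edge as $e=(x,y)$ with $x$ nearer to the root. Let $|e|$ be the distance from $0$ to $x$, and $E_n\coloneqq\{e:|e|=n\}$. The subtree formed by $y$ and its descendants is $T_{\succeq y}$, and its edge set is $E_{\succeq y}$. A {\sl cutset} of $T_{\succeq y}$ is a set $\Pi\subset E_{\succeq y}$ which meets every infinite self-avoiding path from $y$ in $T_{\succeq y}$. Put
\[
w(\Pi)\coloneqq\sum_{e\in\Pi}|J_e|,\qquad M_y\coloneqq\inf\{w(\Pi):\Pi\text{ is a cutset of }T_{\succeq y}\}.
\]
Finite branches are allowed, and $M_y=0$ on them. If $B$ is finite and contains $y$, then $\partial_yB\coloneqq\partial B\cap E_{\succeq y}$ is a cutset of $T_{\succeq y}$. Conversely, deleting a cutset $\Pi$ from $T_{\succeq y}$ leaves $y$ in a finite component $B$, by König's lemma, and $\partial_yB\subset\Pi$. Therefore
\begin{equation}\label{M}
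M_y=\inf\{w(\partial_yB): B\text{ finite and connected},\ y\in B\subset T_{\succeq y}\}.
\end{equation}

A {\sl flow} is a function $\theta:E\to\R$ with $\theta((x,y))=\sum_{z:(y,z)\in E}\theta((y,z))$ for every edge $(x,y)$. The sum $\sum_{e\in E_n}\theta(e)$ is the same for all $n$ and is called its {\sl strength}. The largest strength of a flow with $0\leq\theta(e)\leq|J_e|$ for all $e$ is denoted by $\mathrm{MaxFlow}(0\to\infty,\langle|J_e|\rangle)$.

We use three textbook facts, all of which have versions for arbitrary locally finite graphs; see \cite[Chapters 2 and 3]{LP}.
\begin{itemize}
\item {\sl Max-Flow Min-Cut Theorem} \cite{FF}: $\mathrm{MaxFlow}(0\to\infty,\langle|J_e|\rangle)=M_0$.
\item {\sl Dirichlet's principle}: if simple random walk on $T$ is recurrent, there are finitely supported $u:V\to[0,1]$ with $u(0)=1$ for which $\sum_{(x,y)\in E}(u(x)-u(y))^2$ is arbitrarily small.
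\item {\sl The flow criterion} \cite{TL}: if simple random walk on $T$ is transient, there is a flow $\theta$ of strength $1$ with $\sum_{e\in E}\theta(e)^2<\infty$.
\end{itemize}

\section{The main theorem}

This section contains the whole proof of the following result, which combines Theorem 2.1 and Corollary 2.3 of \cite{B}.

\begin{theorem}[Bäumler]\label{main}
For $\nu$ of linear growth, these four statements are equivalent:\newline
i) Almost surely, $\G(J)$ consists of the two natural ground states.\newline
ii) Almost surely, $M_0=0$.\newline
iii) Almost surely, $\mathrm{MaxFlow}(0\to\infty,\langle|J_e|\rangle)=0$.\newline
iv) Simple random walk on $T$ is recurrent.\newline
If they fail, then $|\G(J)|=\infty$ and $M_0>0$ almost surely.
\end{theorem}

Call an edge $e=(x,y)$ a {\sl bottleneck} if $|J_e|\leq M_y$, and let $N_n$ be the number of bottlenecks in $E_n$. Section \ref{s1} relates bottlenecks to ground states. Sections \ref{s2} and \ref{s3} treat recurrent and transient trees, and section \ref{s4} collects the implications.

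\subsection{Ground States and Bottlenecks}\label{s1}

Parts a) and b) of the first lemma rephrase the argument for $ii)\Rightarrow i)$ in \cite{B}. The idea of looking for ground states with a single unsatisfied edge is also taken from there. What differs is the way this edge is found in part c).

\begin{lemma}\label{det}
For any nonzero couplings:\newline
a) An edge that is unsatisfied in some ground state is a bottleneck.\newline
b) If there is a bottleneck, then $M_0>0$.\newline
c) $|\G(J)|\geq2N_n$ for every $n$.
\end{lemma}

\begin{proof}
a) Let $e=(x,y)$ be the edge and let $B$ be as in \eqref{M}. Then $\partial B=\{e\}\cup\partial_yB$, so \eqref{gs} gives $|J_e|\leq w(\partial_yB)$. Take the infimum over $B$.

b) Let $e=(x,y)$ be a bottleneck, $\mathcal P$ the path from $0$ to $y$, and $B\ni0$ a finite set. Either $\partial B$ contains an edge of $\mathcal P$, or $y\in B$ and then $w(\partial B)\geq M_y\geq|J_e|$. So $M_0\geq\min_{f\in\mathcal P}|J_f|>0$.

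c) Let $e_i=(x_i,y_i)$, $1\leq i\leq N_n$, be the bottlenecks in $E_n$. For $i\neq j$, the path $\mathcal P$ from $y_i$ to $y_j$ begins with $e_i$ and ends with $e_j$. Let $h$ be an edge of $\mathcal P$ with the smallest value of $|J_h|$. We claim that the two configurations whose only unsatisfied edge is $h$ are ground states.

We must show that $w(\partial B\setminus\{h\})\geq|J_h|$ whenever $B$ is finite and $h\in\partial B$. Start at the endpoint of $h$ that lies in $B$ and follow $\mathcal P$ away from $h$ to its end, say $y_i$. If we leave $B$ on the way, we cross an edge $f\in\partial B\setminus\{h\}$, and $|J_f|\geq|J_h|$. If not, then $y_i\in B$ and
\[
w(\partial B\setminus\{h\})\ \geq\ w(\partial_{y_i}B)\ \geq\ M_{y_i}\ \geq\ |J_{e_i}|\ \geq\ |J_h| .
\]
This proves the claim. Deleting the edges $h$ obtained from all pairs $i\neq j$ puts the $y_i$ into different components, so there are at least $N_n-1$ such edges. With the natural pair, we have at least $N_n$ pairs of ground states.
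\end{proof}

\subsection{Recurrence and Small Cutsets}\label{s2}

The next estimate takes the place of the upper bound of \cite{LPP}. Our cutset is the boundary of a percolation cluster. Passing between percolation and electrical networks on trees is an idea of R. Lyons \cite{RL}, though we use none of his results.

\begin{lemma}\label{rec}
Assume \eqref{lin}. If $u:V\to[0,1]$ has finite support and $u(0)=1$, then
\[
\E[M_0\wedge1]\ \leq\ 4K^3\sum_{(x,y)\in E}(u(x)-u(y))^2 .
\]
\end{lemma}

\begin{proof}
Let $X_e\coloneqq|J_e|\wedge1$. By \eqref{lin}, $\Prob(X_e>s)\leq(1-s/K)^+$ and $\Prob(X_e\leq s)\leq Ks$ for all $s\geq0$. Call $e=(x,y)$ {\sl open} if $u(x)>0$ and
\[
X_e\ >\ s_e\coloneqq2K\left|1-\frac{u(y)}{u(x)}\right| .
\]
Since $(1-2|1-r|)^+\leq r^2$ for every $r$, an edge with $u(x)>0$ is open with probability at most $u(y)^2/u(x)^2$. Let $B$ be the set of vertices joined to $0$ by open edges. Multiplying along the path from $0$ to $x$ gives
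\[
\Prob(x\in B)\leq u(x)^2 .
\]
In particular $B$ is almost surely finite, so $M_0\wedge1\leq\sum_{e\in\partial B}X_e$. An edge $e=(x,y)$ lies in $\partial B$ exactly when $x\in B$ and $e$ is not open, and these two events are independent. Summing over the edges with $u(x)>0$, we get
\[
\E[M_0\wedge1]\leq\sum u(x)^2\,\E[X_e;\,X_e\leq s_e]\leq\sum u(x)^2Ks_e^2=4K^3\sum(u(x)-u(y))^2 .\qedhere
\]
\end{proof}

\subsection{Transience and Many Bottlenecks}\label{s3}

As in the Borel-Cantelli step of \cite[Lemma 2.2]{B}, we apply the lower bound in \eqref{lin} to all edges of a level. Here it is applied directly to a flow of finite energy, so we need not know beforehand that the maximal flow is positive.

\begin{lemma}\label{tra}
Assume \eqref{lin}. If $T$ is transient, then $\sup_nN_n=\infty$ almost surely.
\end{lemma}

\begin{proof}
Fix $t>0$. By the flow criterion and scaling, there is a flow $\theta$ of strength $t$ with $\sum_f\theta(f)^2<\infty$. For an edge $e=(x,y)$, let
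\[
D_y\coloneqq\sum_{f\in E_{\succeq y}}(\theta(f)-|J_f|)^+
\]
be the total amount by which $\theta$ exceeds the capacities behind $e$. The term belonging to $f$ has expectation at most $|\theta(f)|\,\Prob(|J_f|\leq|\theta(f)|)\leq K\theta(f)^2$. For $B$ as in \eqref{M}, conservation of flow gives
\[
\theta(e)=\sum_{f\in\partial_yB}\theta(f)\leq w(\partial_yB)+D_y ,
\]
and so $M_y\geq\theta(e)-D_y$. If $n$ is large, then $\theta(e)\leq1$ for all $e\in E_n$, so that also $M_y\wedge1\geq\theta(e)-D_y$. As $J_e$ is independent of $M_y$, \eqref{lin} yields
\[
\Prob(e\text{ is a bottleneck})\ \geq\ \frac{\E[M_y\wedge1]}{K}\ \geq\ \frac{\theta(e)}{K}-\sum_{f\in E_{\succeq y}}\theta(f)^2 .
\]
Summing over $e\in E_n$ gives $\E[N_n]\geq t/K-\sum_{|f|>n}\theta(f)^2$. The last sum tends to $0$ and $t$ was arbitrary, hence $\E[N_n]\to\infty$.

The sets $\{e\}\cup E_{\succeq y}$ with $e=(x,y)\in E_n$ are disjoint, so $N_n$ is a sum of independent indicators and $\mathrm{Var}(N_n)\leq\E[N_n]$. By Chebyshev's inequality $N_n\to\infty$ in probability, which implies the lemma.
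\end{proof}

\subsection{Completing the proof}\label{s4}

Statements $ii)$ and $iii)$ are equivalent by the Max-Flow Min-Cut Theorem. Lemma \ref{rec} and Dirichlet's principle give $iv)\Rightarrow ii)$. Parts a) and b) of Lemma \ref{det} give $ii)\Rightarrow i)$. If $iv)$ fails, then Lemma \ref{tra} and parts b) and c) of Lemma \ref{det} show that $M_0>0$ and $|\G(J)|=\infty$ almost surely. This gives $i)\Rightarrow iv)$ and the last sentence of Theorem \ref{main}.\qed

\section{Couplings without linear growth}

This section is not needed for Theorem \ref{main}. Because Lemma \ref{det} is deterministic, it also answers two questions from \cite{B} about laws that satisfy only
\begin{equation}\label{supp}
\nu(\{0\})=0\quad\text{and}\quad\nu((-\epsilon,\epsilon))>0\ \text{ for all }\epsilon>0 .
\end{equation}

\subsection{Uniqueness and Cutsets}

The following equivalence is suggested after Corollary 2.3 of \cite{B}.

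\begin{corollary}
Under \eqref{supp}, statements i) and ii) of Theorem \ref{main} are equivalent.
\end{corollary}

\begin{proof}
The proof of $ii)\Rightarrow i)$ is unchanged. Assume $i)$, and let $F_n$ be the set of edges $(x,y)\in E_n$ with $\Prob(M_y>0)>0$. By \eqref{supp}, each of them is a bottleneck with positive probability, independently of the others. So $|F_n|\leq1$ by Lemma \ref{det} c). Behind each edge of $E_n\setminus F_n$ there are almost surely cutsets of arbitrarily small weight, hence $M_0\leq\inf_nw(F_n)$ almost surely. Either some $F_n$ is empty, or this is the infimum of infinitely many independent copies of $|J_e|$. In both cases it vanishes almost surely.
\end{proof}

\subsection{A random number of ground states}

The last sentence of Theorem \ref{main} does not extend to \eqref{supp}. The first open problem of \cite{B} asks whether, under \eqref{supp}, $|\G(J)|$ can be random, or finite and larger than $2$. Both can happen.

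\begin{theorem}
There are a tree and a law satisfying \eqref{supp} for which the events $\{|\G(J)|=2\}$ and $\{4\leq|\G(J)|\leq8\}$ both have positive probability.
\end{theorem}

\begin{proof}
Let $a_k\coloneqq2^{-k}(1+1/k)$ for $k\geq1$, so that $2a_{k+1}<a_k$. Put $q_1=1$, $q_2=1/2$ and $\ell_1=1$. For $k\geq2$ choose in turn a positive integer $\ell_k$ with $(1-q_k)^{\ell_k}\leq8^{-k}$ and a number $q_{k+1}\in(0,q_k)$ with $\ell_kq_{k+1}\leq8^{-k}$. Let $\nu(\{a_k\})\coloneqq q_k-q_{k+1}$. To obtain $T$, replace each of the $2^k$ edges in generation $k$ of the rooted binary tree by a path of $\ell_k$ edges.

Let $A$ be the event that, for every $k\geq2$, the smallest coupling on each path of generation $k$ equals $a_k$. Then $\Prob(A^c)\leq\sum_{k\geq2}2^k\cdot2\cdot8^{-k}<1$, and $A$ is independent of the two couplings at the root. On $A$, every edge $(x,y)$ of generation $k\geq1$ satisfies
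\[
2^{-k}\leq M_y\leq2a_{k+1}<a_k .
\]
The lower bound comes from the flow equal to $2^{-m}$ on generation $m$, and the upper bound from cutting the next two paths. So on $A$ no edge of generation $k\geq2$ is a bottleneck. If both couplings at the root equal $a_1$, there is no bottleneck at all, and $|\G(J)|=2$ by Lemma \ref{det} a). If both equal $a_2=3/8$, the bottlenecks are exactly the two edges of $E_0$, and parts a) and c) give $4\leq|\G(J)|\leq8$.
\end{proof}

\section{Open problems}

The other two problems of \cite{B} are not addressed here. One asks for a characterization of recurrent trees by deterministic cutset sums. The other asks for a link between ground states and random walks on graphs with cycles. Each of the three lemmas of section 2 uses the absence of cycles, so that question would need a different argument.

\end{document}
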